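\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H_c}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short construction of the stable directions\\
of small nonlinear Dirac standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boussaid showed that, when a Dirac operator with a potential has two
simple eigenvalues close to each other, the small standing waves of the
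associated nonlinear equation have a Lipschitz manifold of stable
directions. We give a short proof. Its linear part is one weighted decay
estimate, which comes from a Wiener lemma and a Morawetz identity. Its
nonlinear part is one contraction.

We also show that two of the bounds in the original statement are false
as printed, and we prove them in a corrected form. Like the original
proof, ours deals with positive times.
\end{abstract}

\section*{Introduction}

This paper is about solutions of the nonlinear Dirac equation
\begin{equation}\tag{NLDE}\label{nld}
i\partial_t\psi=(D_m+V)\psi+\nabla F(\psi),\qquad \psi(t):\R^3\to\C^4,
\end{equation}
that start near a small standing wave. Here
$D_m=\alpha\cdot P+m\alpha_0$, with $P=-i\nabla$ and $m>0$, and
$\alpha_0,\dots,\alpha_3$ are anticommuting Hermitian matrices of square
one. The potential $V$ is matrix valued and $F$ is gauge invariant. As in
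\cite{B}, a localized solution $e^{-iEt}\phi(x)$ is called a
\emph{particle like solution} (PLS).

For the Schr\"odinger equation with one bound state, the small PLS attract
all small localized solutions \cite{SW,PW,GNT}. With two bound states,
Tsai and Yau \cite{TY} constructed stable directions. The Dirac analogue
is the main theorem of Boussaid's paper \cite[Theorem 1.3]{B}: a
perturbation of a small PLS along the continuous subspace, corrected by a
suitable multiple of the second eigenfunction, relaxes to a nearby PLS and
emits a dispersive wave. Later stability results \cite{B2,BC,CT} assume a
Fermi golden rule, which is not assumed here.

The only proof of this theorem that we know is the original one. It uses
resolvent expansions at the thresholds, Mourre theory with minimal velocity
bounds, and pointwise estimates on distorted plane waves. It continues with
wave operators for the linearized operator and three nested fixed point
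arguments. The linear theory has since been extended to singular thresholds
\cite{EGT}, with the high energies taken from \cite{B}, and a uniform
limiting absorption principle is known for rougher potentials \cite{EGG}.
We use none of these results.

\bigskip

Our proof rests on three observations.
\begin{enumerate}
\item Duhamel's formula for $e^{-it(D_m+V)}$ is a convolution equation in
time, with a kernel of size $t^{-3/2}$. A Wiener lemma passes this rate to
the solution once the resolvent is \emph{bounded}. No expansion or
derivative of the resolvent is needed.
\item If a weighted norm of the solution is allowed to grow like $t^a$,
with $3/2<a<2$, weighted data suffice to close the cubic estimates. The
sharp dispersive estimate \cite[Theorem 1.2]{B} is then not needed, and we
do not reprove it.
\item If the \emph{limiting} PLS is taken as an unknown, and the phase is
chosen to cancel the Jordan block of the linearized operator, all the
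unknowns are found in one contraction. The only infinite-dimensional group
that has to be estimated is $e^{-it(D_m+V)}$.
\end{enumerate}

The tools have well known sources. Operator valued Wiener theorems were
brought to dispersive estimates by Beceanu \cite{Be} and Beceanu and
Goldberg \cite{BG}. There the Birman--Schwinger operator becomes small at
high energy, whereas the Dirac resolvent does not decay \cite{Y}. We use
instead the commutator proof of Wiener's lemma due to Sj\"ostrand
\cite{Sj}; see also \cite{J,SS}. The resolvent bound combines the argument
of Agmon \cite{A} with the multiplier of Morawetz \cite{M}. Linearizing at
the limiting wave and contracting in a weaker norm are ideas from
\cite{BP,Sc}. The comparison of the continuous subspaces of the linear and
linearized operators is as in \cite{GNT,B}.

\bigskip

Section \ref{s:main} states the results. It also compares them with the
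printed statement of \cite{B}, which needs corrections, and it identifies
the one assertion that we neither prove nor refute, namely existence for
all negative times. Section \ref{s:lin} proves the decay estimate. Section
\ref{s:op} constructs the PLS and studies the discrete spectrum of the
linearized operator, and Section \ref{s:stab} proves the main theorem. The
appendix contains the counterexamples and is not used in the proof.

\section{Main results}\label{s:main}

\subsection{Decay for the linear Dirac equation}

Let $H^l_b$ be the space with norm $\|\jb{x}^b\jb{P}^lu\|_2$, and let
$L^2_b=H^0_b$. Scalar products are antilinear in the first variable. With
$(\Delta_j)_{j\ge0}$ an inhomogeneous Littlewood--Paley decomposition,
$B^\beta_{\infty,2}$ has the norm
$(\sum_j4^{j\beta}\|\Delta_ju\|_\infty^2)^{1/2}$. Throughout the paper we
fix real numbers
\[
k>3,\qquad 0<\beta<k-3,\qquad \tfrac32<a<2,
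\]
and we put $Y=H^k_{-a}\cap B^\beta_{\infty,2}$. Thus
$H^k_a\subset H^k\subset Y\subset L^\infty$. Let $H=D_m+V$.

\begin{assumption}\label{a1}
The potential $V$ is smooth, with values in the Hermitian matrices, and
each of its derivatives of order $\ge0$ is $O(\jb{x}^{-5})$.
\end{assumption}

\begin{assumption}\label{a2}
The thresholds are regular: the equations $Hu=\pm mu$ have no nonzero
solution in $\bigcap_{b>1/2}H^1_{-b}$.
\end{assumption}

This is the usual meaning of the absence of resonances and eigenvalues at
$\pm m$, see \cite{EGT}.

\begin{assumption}\label{a3}
The point spectrum of $H$ consists of two simple eigenvalues
$\lambda_0<\lambda_1$ in $(-m,m)$, with normalized eigenfunctions
$\phi_0,\phi_1$, and $\lambda_1-\lambda_0<m-|\lambda_0|$.
\end{assumption}

Let $P_d$ be the orthogonal projection onto the span of $\phi_0,\phi_1$.
We put $P_c=1-P_d$, $\Hc=P_cL^2$ and $U(t)=e^{-itH}P_c$.

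\begin{theorem}[Linear decay]\label{t:lin}
Under Assumptions \ref{a1}--\ref{a3}, for all $t\in\R$,
\[
\|U(t)\|_{H^k\to H^k}\le C,\qquad
\|U(t)\|_{H^k_a\to H^k_a}\le C\jb{t}^a,\qquad
\|U(t)\|_{H^k_a\to Y}\le C\jb{t}^{-3/2}.
\]
\end{theorem}

\subsection{The stable manifold}

\begin{assumption}\label{a4}
The function $F:\C^4\to\R$ is smooth, $F(z)=O(|z|^4)$ as $z\to0$, and
$F(e^{i\theta}z)=F(z)$ for real $\theta$.
\end{assumption}

We write $f=\nabla F$. Differentials are taken for the real structure.

\begin{proposition}[PLS manifold]\label{p:pls}
Under Assumptions \ref{a1}--\ref{a4}, there are smooth maps
$v\mapsto S(v)\in H^{k+1}_4$ and $v\mapsto E(v)\in\R$, defined near
$0\in\C$, such that
\begin{equation}\label{e:pls}
HS(v)+f(S(v))=E(v)S(v),\qquad S(e^{i\theta}v)=e^{i\theta}S(v),\qquad
E(v)=E(|v|).
\end{equation}
Moreover $E(v)=\lambda_0+O(|v|^2)$ and $S(v)=v\phi_0+h(v)$, where
$h(v)\perp\phi_0$ and $h(v)=O(|v|^3)$.
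\end{proposition}

\begin{theorem}[Stable manifold]\label{t:main}
Under Assumptions \ref{a1}--\ref{a4}, there are $\rho_0,K>0$ and a
Lipschitz map
\[
\Psi:B_\C(0,\rho_0)\times\big(\Hc\cap B_{H^k_a}(0,\rho_0)\big)\to\C
\]
with the following properties. For $(v_0,\xi_0)$ in its domain, put
$\delta=\|\xi_0\|_{H^k_a}$ and $\rho=|v_0|+\delta$. Then
$|\Psi(v_0,\xi_0)|\le K\rho^2\delta$, and:
\begin{itemize}
\item[(i)] Equation \eqref{nld} has a unique solution
$\psi\in C([0,\infty),H^k)\cap C^1([0,\infty),H^{k-1})$ with
\[
\psi(0)=S(v_0)+\xi_0+\Psi(v_0,\xi_0)\phi_1 .
\]
\item[(ii)] There are $v_\infty\in\C$, $E_\infty\in\R$,
$\xi_\infty\in\Hc\cap H^k$ and a real function $\gamma$, with
\[
|v_\infty-v_0|+\|\xi_\infty-\xi_0\|_{H^k}\le K\rho^2\delta,\qquad
|E_\infty|+\jb{t}|\gamma(t)|\le K\rho^2\delta^2,
\]
such that, with $S_\infty(t)=e^{-i(tE(v_\infty)+E_\infty)}S(v_\infty)$ and
for all $t\ge0$,
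\begin{gather*}
\psi(t)=e^{-i\gamma(t)}S_\infty(t)+e^{-itH}\xi_\infty+\e(t),\\
\jb{t}^{1/2}\|\e(t)\|_{H^k}+\jb{t}^{3/2}\|\e(t)\|_Y\le K\rho^2\delta .
\end{gather*}
If $\xi_\infty$ is replaced by $\xi_0$, the same estimate holds without
the factor $\jb{t}^{1/2}$.
\item[(iii)] The linearized equation
$i\partial_t\psi_{\rm lin}=H\psi_{\rm lin}+df(S_\infty(t))\psi_{\rm lin}$
has a solution in $C([0,\infty),H^k)$, with
$\psi_{\rm lin}(t)-e^{-itH}\xi_\infty\to0$ in $H^k$, such that
\begin{gather*}
\psi(t)=e^{-i\gamma(t)}S_\infty(t)+\psi_{\rm lin}(t)+\tilde\e(t),\\
\jb{t}\,\|\tilde\e(t)\|_{H^k}+\jb{t}^{2}\|\tilde\e(t)\|_Y\le K\rho\delta^2 .
\end{gather*}
\end{itemize}
\end{theorem}

\subsection{Comparison with the original statement}

We refer to the arXiv text of \cite[Theorem 1.3]{B}. Its hypotheses on $V$
and $F$ imply ours, and its exponents satisfy $s'\ge s+3\ge\beta+6$ and
$\sigma>5/2$. With $k=s'$ we have $H^{s'}_\sigma\subset H^k_a$ and
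$Y\subset H^s_{-\sigma}\cap B^\beta_{\infty,2}$, so all its data and all
its norms are covered.

Theorem \ref{t:main} gives the Lipschitz graph, the identity $\Psi(v,0)=0$,
and the printed bounds on $\Psi$, on $E_\infty$ and on the remainder in
$H^{s'}$. In \cite{B} the remainder is only required to be bounded in
$H^{s'}$, while the radiation is required to lie in $H^{s'}_\sigma$ and to
be $O(\delta^2)$-close to $\xi_0$. The last sentence of (ii) meets these
requirements. Our $\xi_\infty$ is the true scattering state, and we claim
no weight for it. There remain four differences.
\begin{enumerate}
\item The solution is said there to be $C^\infty$ in time with values in
$H^{s'}$. This cannot hold: by the equation, one time derivative in
$H^{s'}$ would force $\xi_0\in H^{s'+1}$.
\item The printed bound $|v_\infty-v_0|\le K\delta^2$ is false. For
$F=|z|^4/4$ it fails for every admissible potential and every choice of
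$\Psi$, by Proposition \ref{p:false}(a). Our bound $K\rho^2\delta$ implies
a bound of the printed form when $|v_0|^2\le\delta$.
\item The printed rate $t^{-2}$ for
$\psi-S_\infty-e^{-itH}\xi_\infty$ is false in the same generality, by
Proposition \ref{p:false}(b). For this difference, (ii) gives
$O(\rho^2\delta\jb{t}^{-3/2}+\rho^3\delta^2\jb{t}^{-1})$ in $Y$. Part (iii)
recovers the rate $t^{-2}$, with the linearized flow and the phase
$\gamma$. Boussaid's later scattering theorem for the resonant case
\cite{B2} is likewise stated with the linearized flow and a modulation of
size $t^{-1}$.
\item The solution is said there to exist on all of $\R$, but the proof in
\cite{B} estimates it only for $t\ge0$. We also prove existence only for
$t\ge0$. Reversing time gives a second graph, for $t\le0$. We do not know
whether the solutions on the first graph exist for all negative times.
\end{enumerate}

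\subsection{Classical facts used in the proof}

We use the following properties of function spaces \cite{T,RS}. The norm of
$H^l_b$ is equivalent to $\|\jb{x}^bu\|_{H^l}$, and these spaces form a
complex interpolation scale. We have
$H^k_b\cdot H^k_{b'}\subset H^k_{b+b'}$. For smooth $G$, the map
$u\mapsto G(u)-G(0)$ is smooth on $H^k$ and Lipschitz on bounded sets.
Finally, for every $b\in\R$,
\begin{equation}\label{e:tame}
\|uw\|_{H^k_b}\les\|u\|_\infty\|w\|_{H^k_b}+\|w\|_\infty\|u\|_{H^k_b}.
\end{equation}
For $b=0$ this is Moser's inequality. The general case follows from it by
localization, since
$\|u\|^2_{H^k_b}\simeq\sum_{n\in\mathbb Z^3}\jb{n}^{2b}
\|\chi(\cdot-n)u\|_{H^k}^2$ for a smooth partition of unity.

The only dispersive result that we quote is the stationary phase bound for
the \emph{free} Klein--Gordon equation \cite[Appendix 2]{Br}. With
$\Lambda(\zeta)=\sqrt{m^2+|\zeta|^2}$, it reads
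\begin{equation}\label{e:kg}
\|\Delta_je^{\pm it\Lambda(P)}u\|_\infty\les2^{3j}\jb{t}^{-3/2}\|u\|_1 .
\end{equation}

\section{Proof of Theorem \ref{t:lin}: linear decay}\label{s:lin}

\subsection{Step 1: weights and the free evolution}

\begin{lemma}\label{l:weights}
Let $l\ge0$, $b\in\R$ and $z\notin\sigma(H)$. Then $H-z$ is an isomorphism
from $H^{l+1}_b$ onto $H^l_b$. The $\phi_j$ are Schwartz functions. If
$b\ge0$, then $\|e^{-itH}\|_{H^l_b\to H^l_b}\les\jb{t}^b$.
\end{lemma}

\begin{proof}
For $w=\jb{\tau x}^b$ with $0<\tau\le1$, the operator $wHw^{-1}-H$ is
multiplication by $i\alpha\cdot\nabla w/w$ and has norm at most $|b|\tau$.
For small $\tau$, a Neumann series shows that $(H-z)^{-1}$ is bounded on
$L^2_b$. The equation $D_mu=(H-z)u+(z-V)u$ then gives the first claim for
integer $l$. The eigenprojections are contour integrals of the resolvent,
so they preserve every $H^l_b$, and the $\phi_j$ are Schwartz functions.

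For $\tau=1/\jb{t}$, Gronwall's lemma gives
$\|we^{-itH}w^{-1}\|\le e^{|b|}$. If $b\ge0$ we have
$w\le\jb{x}^b\le\jb{t}^bw$, which proves the last claim for $l=0$.
Commuting with $(H-i)^l$ gives it for integer $l$. The remaining values of
$l$ follow by interpolation.
\end{proof}

Let $\pi_\pm(\zeta)$ be the spectral projections of the matrix
$\alpha\cdot\zeta+m\alpha_0$. They are smooth symbols of order zero, and
$e^{-itD_m}=\sum_\pm e^{\mp it\Lambda(P)}\pi_\pm(P)$.

\begin{lemma}\label{l:free}
We have $\|e^{-itD_m}\|_{L^2_a\to L^2_{-a}}
+\|e^{-itD_m}\|_{H^k_a\to B^\beta_{\infty,2}}\les\jb{t}^{-3/2}$.
\end{lemma}

\begin{proof}
Since $L^2_a\subset L^1$, estimate \eqref{e:kg} gives
$\|\Delta_je^{-itD_m}u\|_\infty\les2^{(3-k)j}\jb{t}^{-3/2}\|u\|_{H^k_a}$.
This proves the second bound. As $L^\infty\subset L^2_{-a}$, \eqref{e:kg}
also proves the first bound for $\Delta_0e^{-itD_m}$.

Away from $\zeta=0$, the field $\nabla\Lambda/|\nabla\Lambda|^2$ and its
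derivatives are bounded. Two integrations by parts in $\zeta$ along this
field give
\[
|\jb{w,(1-\Delta_0)e^{-itD_m}u}|\les\jb{t}^{-2}\|w\|_{L^2_2}\|u\|_{L^2_2}.
\]
Interpolation with the $L^2$ bound gives the rate $\jb{t}^{-a}$ from
$L^2_a$ to $L^2_{-a}$.
\end{proof}

Consequently $R_0(z)=(D_m-z)^{-1}=i\int_0^\infty e^{itz}e^{-itD_m}\,dt$
extends to a norm continuous function from $\{\Im z\ge0\}$ to
$B(L^2_a,L^2_{-a})$. For $g\in L^2_a$ and $\pm\lambda>m$, the Fourier
transform gives
\begin{equation}\label{e:im}
\Im\jb{g,R_0(\lambda)g}=\pi\int_{\Lambda(\zeta)=|\lambda|}
|\pi_\pm(\zeta)\hat g(\zeta)|^2\,\frac{d\sigma(\zeta)}{|\nabla\Lambda|}.
\end{equation}
The left side vanishes for $|\lambda|\le m$.

\subsection{Step 2: a bound on the resolvent}

To move the two eigenvalues off the real axis, we use
$\tilde V=V-iP_d$ in place of $V$. This operator maps $L^2_{-a}$ into
$L^2_3$.

\begin{proposition}\label{p:lap}
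We have $\|u\|_{L^2_{-a}}\les\|(1+R_0(\lambda)\tilde V)u\|_{L^2_{-a}}$,
uniformly in $\lambda\in\R$.
\end{proposition}

\begin{proof}
\emph{Bounded energies.} The operator $R_0(z)\tilde V$ is compact on
$L^2_{-a}$. This follows from Rellich's theorem when $\Im z>0$, and from
norm continuity when $z$ is real. By the Fredholm alternative and
continuity, it is enough to prove that $1+R_0(\lambda)\tilde V$ is
injective for each $\lambda$.

Let $u=-R_0(\lambda)g$ with $g=\tilde Vu\in L^2_3$. Then
\[
0\le\Im\jb{g,R_0(\lambda)g}=-\Im\jb{\tilde Vu,u}=-\|P_du\|_2^2 .
\]
So both sides vanish, $P_du=0$ and $Hu=\lambda u$ in the sense of
distributions.

If $|\lambda|<m$, then $u\in L^2$. If $\pm\lambda>m$, the $C^1$ function
$\pi_\pm\hat g$ vanishes on the sphere $\Lambda=|\lambda|$ by \eqref{e:im}.
Hence $R_0(\lambda+i\tau)g$ stays bounded in $L^2$ as $\tau\to0^+$, and
again $u\in L^2$. In both cases Assumption \ref{a3} gives $u=P_du=0$.

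If $\lambda=\pm m$, then $R_0(\lambda)=(D_m\pm m)(-\Delta)^{-1}$ has a
kernel which is $O(|x-y|^{-1}+|x-y|^{-2})$. Since $g\in L^1\cap L^2$, we
get $u\in L^2_{-b}$ for all $b>1/2$, and $u\in H^1_{-b}$ by the equation.
Assumption \ref{a2} gives $u=0$.

\emph{High energies.} Let $z=\lambda+i\tau$, with $0<\tau\le1$ and
$|\lambda|$ large. We shall prove that
\begin{equation}\label{e:high}
\|(H-z)^{-1}\|_{L^2_a\to L^2_{-a}}\le C .
\end{equation}
The resolvent $(H-iP_d-z)^{-1}$ differs from $(H-z)^{-1}$ by a uniformly
bounded operator on $\Ran P_d$, and $1-(H-iP_d-z)^{-1}\tilde V$ is the
inverse of $1+R_0(z)\tilde V$. So the proposition follows from
\eqref{e:high} on letting $\tau\to0$.

Let $g$ be a Schwartz function with $\|g\|_{L^2_a}=1$, let
$u=(H-z)^{-1}g$, which is a Schwartz function too, and let
$n=\|u\|_{L^2_{-a}}$. The equation and the identity
$\tau\|u\|_2^2=|\Im\jb{u,g}|\le n$ give
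\begin{equation}\label{e:easy}
\|u\|_{H^1_{-a}}+\tau\|u\|_2\|u\|_{H^1}\les|\lambda|n+1,\qquad
|\lambda|n\les\|\nabla u\|_{L^2_{-a}}+n+1 .
\end{equation}
Put $X=\nabla\jb{x}$, $A=\frac12(X\cdot P+P\cdot X)$ and $B=i[D_m,A]$. Both
$A$ and $B$ are symmetric differential operators of order one with bounded
coefficients. The Hessian of $\jb{x}$ is at least $\jb{x}^{-3}$, and
$\Delta^2\jb{x}=-15\jb{x}^{-7}$. Therefore
\[
\jb{u,i[-\Delta,A]u}
=2\int\sum_{j,l}\partial_jX_l\,\Re\jb{\partial_ju,\partial_lu}_{\C^4}
-\frac12\int(\Delta^2\jb{x})\,|u|^2
\ \ge\ 2\|\nabla u\|_{L^2_{-a}}^2 .
\]
On the other hand $i[-\Delta,A]=D_mB+BD_m$ and $D_mu=zu+g-Vu$, so that
\[
\|\nabla u\|_{L^2_{-a}}^2\le\Re\jb{D_mu,Bu}
=\lambda\jb{u,Bu}+\Re\jb{g-Vu,Bu}.
\]
Because $A$ is scalar, $B=i[H,A]+X\cdot\nabla V$. Hence
\[
\jb{u,Bu}=2\tau\jb{u,Au}-2\Im\jb{g,Au}+\jb{u,(X\cdot\nabla V)u}.
\]
By \eqref{e:easy}, this is $O(|\lambda|n+1+n^2)$, while
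$|\jb{g-Vu,Bu}|\les(1+n)(|\lambda|n+1)$. The second inequality of
\eqref{e:easy} now yields
\[
\lambda^2n^2\les\lambda^2n+|\lambda|(1+n^2).
\]
For large $|\lambda|$ this forces $n\le C$, which is \eqref{e:high}.
\end{proof}

\subsection{Step 3: from the resolvent to the decay in time}

\begin{lemma}[Wiener lemma]\label{l:wiener}
Let $\mathcal X$ be a Hilbert space, and let
$\mathcal K:\R\to B(\mathcal X)$ be strongly measurable with
$\|\mathcal K(t)\|\les\jb{t}^{-3/2}$. Put
$\hat{\mathcal K}(\lambda)=\int e^{i\lambda t}\mathcal K(t)\,dt$, and assume
that $\|w\|\les\|(1-\hat{\mathcal K}(\lambda))w\|$ uniformly in
$\lambda\in\R$. Then every bounded measurable $u:\R\to\mathcal X$ satisfies
\[
\sup_t\jb{t}^{3/2}\|u(t)\|\les
\sup_t\jb{t}^{3/2}\|(u-\mathcal K*u)(t)\| .
\]
\end{lemma}

\begin{proof}
Let $Tu=u-\mathcal K*u$, and suppose that $\|Tu(t)\|\le\jb{t}^{-3/2}$. By
Plancherel's theorem, $\|w\|_{L^2}\les\|Tw\|_{L^2}$ for all
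$w\in L^2(\R,\mathcal X)$. Let $R\ge1$, $I_n=[nR,(n+1)R]$ and
$c_n=\|u\|_{L^2(I_n)}$, which is a bounded sequence. Let $\chi_n$ be the
trapezoidal function equal to $1$ on $I_n$ and supported in
$I_{n-1}\cup I_n\cup I_{n+1}$.

The commutator $[T,\chi_n]$ has the kernel
$\mathcal K(t-s)(\chi_n(t)-\chi_n(s))$. Its norm is at most
$C\jb{t-s}^{-3/2}\min(1,|t-s|/R)$, a function of $t-s$ with integral
$O(R^{-1/2})$. If $s\in I_j$ and $|j-n|\ge3$, the kernel is supported in
$t\in\operatorname{supp}\chi_n$ and is $O((R|j-n|)^{-3/2})$. We use Young's
inequality for $|j-n|\le2$ and Schur's test for $|j-n|\ge3$, and obtain
\[
c_n\les\|\chi_nTu\|_{L^2}+\|[T,\chi_n]u\|_{L^2}
\le C_R\jb{n}^{-3/2}+CR^{-1/2}\sum_j\jb{n-j}^{-3/2}c_j ,
\]
where only $C_R$ depends on $R$. Convolution by $\jb{n}^{-3/2}$ is bounded
on $\ell^\infty$ and on $\jb{n}^{-3/2}\ell^\infty$. We fix $R$ so large that
the last term is a contraction on both spaces. Iterating the inequality
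then gives $c_n\les\jb{n}^{-3/2}$. Finally, write $u=Tu+\mathcal K*u$ and
apply the Cauchy--Schwarz inequality on each $I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}]
The first two bounds are in Lemma \ref{l:weights}. Let $u_0\in L^2_a$ and
$u(t)=\mathbf 1_{t\ge0}U(t)u_0$. This function is bounded in $L^2$, and
$Vu=\tilde Vu$. Duhamel's formula reads
\[
u-\mathcal K*u=\mathbf 1_{t\ge0}\,e^{-itD_m}P_cu_0,\qquad
\mathcal K(t)=-i\,\mathbf 1_{t\ge0}\,e^{-itD_m}\tilde V ,
\]
and $1-\hat{\mathcal K}(\lambda)=1+R_0(\lambda)\tilde V$. By Lemma
\ref{l:free} and Proposition \ref{p:lap}, Lemma \ref{l:wiener} applies with
$\mathcal X=L^2_{-a}$. Hence
$\|U(t)\|_{L^2_a\to L^2_{-a}}\les\jb{t}^{-3/2}$ for $t\ge0$, and for
$t\le0$ by taking adjoints.

Commuting with powers of $H-i$ and interpolating, we get the same bound
from $H^k_a$ to $H^k_{-a}$. Since $V$ maps $H^k_{-a}$ into $H^k_a$, the
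bound in $B^\beta_{\infty,2}$ follows from Lemma \ref{l:free} and the
formula
\[
U(t)=e^{-itD_m}P_c-i\int_0^te^{-i(t-s)D_m}VU(s)\,ds .\qedhere
\]
\end{proof}

\section{The PLS and the linearized operator}\label{s:op}

\subsection{Construction of the PLS}

\begin{proof}[Proof of Proposition \ref{p:pls}]
This is the usual bifurcation argument, as in \cite{PW}. For real $r$,
consider the equation
\[
(H-E)(\phi_0+w)+r^{-1}f(r(\phi_0+w))=0,\qquad
w\in H^{k+1}_4\cap\phi_0^\perp,\quad E\in\C .
\]
Its last term is smooth with values in $H^k_4$, even in $r$, and $O(r^2)$.
At $(r,w,E)=(0,0,\lambda_0)$ the differential in $(w,E)$ is
$(w',E')\mapsto(H-\lambda_0)w'-E'\phi_0$. It is invertible by Lemma
\ref{l:weights}, because the reduced resolvent at $\lambda_0$ is a contour
integral of the resolvent.

The implicit function theorem gives a locally unique solution. It is smooth
and even in $r$, with $w=O(r^2)$ and $E=\lambda_0+O(r^2)$. Being even,
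these functions are smooth in $v\in\C$ when $r=|v|$. We put
$S(v)=v(\phi_0+w(|v|))$. Gauge invariance gives \eqref{e:pls}. It also gives
$\Im\jb{z,f(z)}_{\C^4}=0$, so $E$ is real.
\end{proof}

\subsection{The discrete part of the linearized operator}

Let $W_v=df(S(v))$. This is multiplication by a real-linear symmetric
matrix, whose entries are smooth functions of $v$ with values in $H^k_4$
and are $O(|v|^2)$. In particular $W_v$ maps $H^k_{-a}$ into $H^k_a$. The
linearized operator is
\[
L_v=-i\,(H-E(v)+W_v).
\]

\begin{lemma}\label{l:disc}
For small $v$ there are a real-linear projection $\Pi_v$ commuting with
$L_v$, a real-linear form $\omega_v=\omega_v\Pi_v$ and a bounded operator
$M_v=M_v\Pi_v$ on $L^2_{-a}$, with the following properties.
\begin{itemize}
\item[(a)] The maps $\Pi_v:L^2_{-a}\to H^k_a$ and
$\omega_v:L^2_{-a}\to\R$ are smooth in $v$, with $\Pi_v-P_d=O(|v|^2)$ and
$\omega_v=O(|v|)$.
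\item[(b)] We have
$\Pi_v\big(L_vu+i\omega_v(u)S(v)\big)=M_vu$.
\item[(c)] As operators from $L^2_{-a}$ to $H^k_a$, the
$G_v(t)=\Pi_ve^{tM_v}$ satisfy, for all $t\in\R$,
\[
\|G_v(t)\|\les1,\qquad\|G_v(t)-G_{v'}(t)\|\les\jb{t}|v-v'| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
After complexification of the real space $L^2(\R^3,\C^4)$, the spectrum of
$L_0$ is $\pm i(\sigma(H)-\lambda_0)$. By Assumption \ref{a3}, the points
$0$ and $\pm i(\lambda_1-\lambda_0)$ are isolated in it. Let $\Pi_v^0$ be
the Riesz projection of $L_v$ for a small circle around $0$, and $\Pi^1_v$
the one for two conjugate circles around $\pm i(\lambda_1-\lambda_0)$.

The difference $L_v-L_0$ is smooth in $v$ and $O(|v|^2)$ as an operator on
$L^2_{-a}$ and on $H^k_a$. By Lemma \ref{l:weights} and a Neumann series,
the $\Pi^j_v$ are well defined and smooth on both spaces, and
$\Pi_v^j-\Pi_0^j=O(|v|^2)$. They are real operators, and $\Pi_0^j$ is the
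orthogonal projection onto $\C\phi_j$. So $\Pi^j_v$ has real rank two on
both spaces, hence the same range. The identity
\[
\Pi^j_v=\Pi^j_v\,(\Pi^j_0\Pi^j_v\Pi^j_0)^{-1}\,\Pi^j_0\Pi^j_v ,
\]
with the inverse taken on $\C\phi_j$, shows that it is smooth from
$L^2_{-a}$ to $H^k_a$, with the same estimate. We put
$\Pi_v=\Pi_v^0+\Pi_v^1$.

Differentiating \eqref{e:pls} in the direction $b\in\C$ gives
\[
L_v\,dS(v)b=-i\,(dE(v)b)\,S(v),\qquad iS(v)=dS(v)(iv),\qquad dE(v)(iv)=0 .
\]
Thus $L_v^2$ vanishes on the plane $dS(v)\C$, which is therefore the range
of $\Pi_v^0$. Since $\jb{\phi_0,dS(v)b}=b$, the form
\[
\omega_v(u)=dE(v)\jb{\phi_0,\Pi_v^0u}
\]
satisfies $L_v\Pi^0_vu=-i\omega_v(u)S(v)$. This proves (a), and also (b)
with $M_v=L_v\Pi^1_v$. The operator $M_v$ is a contour integral of
$z(z-L_v)^{-1}$, so it is smooth in $v$.

The flow $e^{tL_v}$ preserves the quadratic form
$\Re\jb{u,(H-E(v)+W_v)u}$. On the plane $\Ran\Pi_v^1$ this form equals
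$(\lambda_1-\lambda_0+O(|v|^2))\|u\|_2^2$, so it is positive definite.
Hence $e^{tM_v}=1-\Pi^1_v+e^{tL_v}\Pi_v^1$ is uniformly bounded on
$L^2_{-a}$. Duhamel's formula for $e^{tM_v}-e^{tM_{v'}}$ completes the
proof of (c).
\end{proof}

The operator $P_c+\Pi_v=1+(\Pi_v-P_d)$ is invertible. Moreover
$\Hc\cap\Ran\Pi_v=\{0\}$, since $u=(\Pi_v-P_d)u$ on this intersection. So
$P_cu$ and $\Pi_vu$ are coordinates for $u$: given $u_c\in\Hc$ and
$u_d\in\Ran\Pi_v$,
\begin{equation}\label{e:coord}
P_cu=u_c\ \text{ and }\ \Pi_vu=u_d
\quad\Longleftrightarrow\quad u=u_c+u_d-(\Pi_v-P_d)u .
\end{equation}

\subsection{The equations for the perturbation}

Let $v$ be \emph{independent of time}; it will be $v_\infty$. We write
$S,E,W,L$ for the objects attached to $v$, and look for a solution of the
form
\begin{equation}\label{e:ansatz}
\psi(t)=e^{-i\theta(t)}(S+\eta(t)),\qquad
\theta(t)=tE+\int_0^t\omega(s)\,ds,\qquad\omega(t)=\omega_v(\eta(t)).
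\end{equation}
Let $N_v(u)=f(S+u)-f(S)-Wu$, and put
\[
g=W\eta-\omega S+N_v(\eta),\qquad q=i\omega\eta-iN_v(\eta).
\]
Equation \eqref{nld} is equivalent to each of the two equations
\begin{equation}\label{e:eta}
i\dot\eta=(H-\dot\theta)\eta+g,\qquad\qquad\dot\eta=L\eta+i\omega S+q .
\end{equation}
We apply $P_c$ to the first form and $\Pi_v$ to the second. By Lemma
\ref{l:disc}(b), the latter gives $\partial_t\Pi_v\eta=M_v\Pi_v\eta+\Pi_vq$,
which we integrate from $+\infty$. For $\xi\in\Hc$ we are led to define
\begin{align}
\eta_c(t)&=e^{i\theta(t)}U(t)\xi
-i\int_0^te^{i(\theta(t)-\theta(s))}U(t-s)g(s)\,ds,\label{e:c}\\
\eta_d(t)&=-\int_t^\infty G_v(t-s)q(s)\,ds .\label{e:d}
\end{align}
Suppose that $\eta$ is continuous in $H^k_a$, that the last integral
converges absolutely, and that
\begin{equation}\label{e:fix}
\eta=\eta_c+\eta_d-(\Pi_v-P_d)\eta .
\end{equation}
Then $P_c\eta=\eta_c$ and $\Pi_v\eta=\eta_d$ by \eqref{e:coord}, and $\eta$
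is $C^1$ in $H^{k-1}$. The defect in \eqref{e:eta} is annihilated by $P_c$
and by $\Pi_v$, so it vanishes. Thus \eqref{e:ansatz} solves \eqref{nld}.

\section{Proof of Theorem \ref{t:main}: stabilization}\label{s:stab}

\subsection{Step 1: the norms}

At time $t\ge0$, we measure solutions with $|\cdot|_t$, nonlinear terms
with $\{\cdot\}_t$ and general sources with $[\,\cdot\,]_t$, where
\begin{align*}
|u|_t&=\|u\|_{H^k}+\jb{t}^{-a}\|u\|_{H^k_a}+\jb{t}^{3/2}\|u\|_Y,\\
\{g\}_t&=\jb{t}^3\|g\|_{H^k}+\jb{t}^{3-a}\|g\|_{H^k_a},\\
[g]_t&=\inf_{g=g_1+g_2}\big(\jb{t}^{3/2}\|g_1\|_{H^k_a}+\{g_2\}_t\big).
\end{align*}
By Theorem \ref{t:lin}, there is $C_1$ such that
$|U(t)\xi|_t\le C_1\|\xi\|_{H^k_a}$.

\begin{lemma}\label{l:duh}
For $g\in C([0,\infty),H^k_a)$ and $t\ge0$,
\begin{gather}
\int_0^t|U(t-s)g(s)|_t\,ds\les\sup_{s\le t}\,[g(s)]_s,\label{e:duh1}\\
\int_t^\infty\big(\jb{t}^{1/2}\|U(t-s)g(s)\|_{H^k}
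+\jb{t}^{3/2}\|U(t-s)g(s)\|_Y\big)\,ds\les\sup_{s\ge t}\,[g(s)]_s.
\label{e:duh2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $[g(s)]_s\le1$. Then $\|g(s)\|_{H^k}\les\jb{s}^{-3/2}$ and
$\|g(s)\|_{H^k_a}\les\jb{s}^{a-3}$. Both bounds are integrable, as $a<2$.
With Theorem \ref{t:lin}, this settles the terms in $H^k$ and $H^k_a$. The
same theorem and the embedding $H^k\subset Y$ give
\[
\|U(t-s)g(s)\|_Y\les\jb{t-s}^{-3/2}\jb{s}^{-3/2}
+\min\big\{\jb{t-s}^{-3/2}\jb{s}^{a-3},\ \jb{s}^{-3}\big\}.
\]
We use the first entry of the minimum for $s\le t/2$ and the second for
$s\ge t/2$. The integral of the right side over $s\ge0$ is then
$O(\jb{t}^{-3/2})$.
\end{proof}

\begin{lemma}\label{l:N}
If $|v|,|v'|,|u|_t,|u'|_t\le r$ with $r$ small, then, uniformly in $t$,
\[
\{N_v(u)\}_t\les r\,|u|_t^2,\qquad
\{N_v(u)-N_{v'}(u')\}_t\les r^2\big(|v-v'|+|u-u'|_t\big).
\]
\end{lemma}

\begin{proof}
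Since $d^2f(0)=0$, Taylor's formula gives
\[
N_v(u)=\int_0^1\!\!\int_0^1(1-\tau)\,
d^3f\big(\tau'(S(v)+\tau u)\big)[S(v)+\tau u,u,u]\,d\tau'd\tau .
\]
The coefficient $d^3f(\cdots)$ is a constant plus an element of $H^k$ that
is Lipschitz in $(v,u)\in\C\times H^k$. It is therefore a bounded multiplier
for $\{\cdot\}_t$, with Lipschitz dependence on $(v,u)$. Both claims now
follow from two trilinear bounds,
\[
\{u_1u_2u_3\}_t\les|u_1|_t|u_2|_t|u_3|_t,\qquad
\{wu_1u_2\}_t\les\|w\|_{H^k_4}|u_1|_t|u_2|_t .
\]
The first is \eqref{e:tame} with $b=0$ and $b=a$. For the second, use
$\|wu_1u_2\|_{H^k_a}\les\|w\|_{H^k_4}\|u_1u_2\|_{H^k_{-a}}$ and then
\eqref{e:tame} with $b=-a$.
\end{proof}

\subsection{Step 2: the contraction}

Two PLS with different frequencies drift apart linearly in time. So we
bound solutions in one norm, and their differences in a weaker one:
\[
\|\eta\|_{(0)}=\sup_{t\ge0}|\eta(t)|_t,\qquad
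\|\eta\|_{(1)}=\sup_{t\ge0}\jb{t}^{-1}|\eta(t)|_t .
\]
Given $(v_0,\xi_0)$, let $\mathcal B$ be the set of pairs
$(v,\eta)\in\C\times C([0,\infty),H^k_a)$ with
\[
|v-v_0|\le\delta,\qquad\|\eta\|_{(0)}\le3C_1\delta .
\]
It is complete for the distance $d=|v-v'|+\|\eta-\eta'\|_{(1)}$. For
$(v,\eta)\in\mathcal B$ we put
\[
\xi=\xi_0+P_c\big(h(v_0)-h(v)\big),
\]
and we write the right side of \eqref{e:fix} as
$e^{i\theta(t)}U(t)\xi+\mathcal R(t)$. That is,
\[
\mathcal R(t)=-i\int_0^te^{i(\theta(t)-\theta(s))}U(t-s)g(s)\,ds
+\eta_d(t)-(\Pi_v-P_d)\eta(t).
\]
The map to be iterated is
\[
\mathcal T(v,\eta)=\big(v_0-\jb{\phi_0,\mathcal R(0)},\
e^{i\theta}U\xi+\mathcal R\big).
\]

\emph{The map preserves $\mathcal B$.} Lemmas \ref{l:disc} and \ref{l:N}
give
\begin{equation}\label{e:size}
|\omega(t)|\les\rho\delta\jb{t}^{-3/2},\qquad[g(t)]_t\les\rho^2\delta,
\qquad\|q(t)\|_{L^2_{-a}}\les\rho\delta^2\jb{t}^{-3}.
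\end{equation}
Here $W\eta-\omega S$ is taken as $g_1$ and $N_v(\eta)$ as $g_2$. From
\eqref{e:d}, \eqref{e:duh1}, Lemma \ref{l:disc} and $dh(v)=O(|v|^2)$, we
get
\begin{equation}\label{e:R}
\|\eta_d(t)\|_{H^k_a}\les\rho\delta^2\jb{t}^{-2},\qquad
\|\mathcal R\|_{(0)}+\|\xi-\xi_0\|_{H^k_a}\les\rho^2\delta .
\end{equation}
Hence $\mathcal T\mathcal B\subset\mathcal B$ if $\rho_0$ is small.

\emph{The map contracts.} Take a second point $(v',\eta')$, attached to
possibly different data $(v_0',\xi_0')$. Let $d$ be its distance to
$(v,\eta)$, and let $d_0=|v_0-v_0'|+\|\xi_0-\xi_0'\|_{H^k_a}$. Since
$|\eta(t)-\eta'(t)|_t\le d\jb{t}$, the same two lemmas give
\[
|\omega-\omega'|\les\rho_0d\,\jb{t}^{-1/2},\qquad
[g-g']_t\les\rho_0^2d\,\jb{t},\qquad
\|q-q'\|_{L^2_{-a}}\les\rho_0^2d\,\jb{t}^{-2}.
\]
As $dE(v)=O(|v|)$, we have $|\dot\theta-\dot\theta'|\les\rho_0d$. So, for
$0\le s\le t$, the phase factors in \eqref{e:c} and in its primed version
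differ by $O(\rho_0d\jb{t})$. By \eqref{e:duh1} and \eqref{e:size}, the two
Duhamel integrals therefore differ by $O(\rho_0^2d\jb{t})$ in the norm
$|\cdot|_t$. By Lemma \ref{l:disc}(c),
\[
\|\eta_d(t)-\eta_d'(t)\|_{H^k_a}\les\int_t^\infty
\big(\jb{s}\,d\cdot\rho_0^3\jb{s}^{-3}+\rho_0^2d\jb{s}^{-2}\big)\,ds
\les\rho_0^2d\,\jb{t}^{-1}.
\]
The last term of $\mathcal R$ is handled by Lemma \ref{l:disc}(a), and
$\|\xi-\xi'\|_{H^k_a}\les d_0+\rho_0^2d$. Altogether,
\[
\|\mathcal R-\mathcal R'\|_{(1)}\les\rho_0^2d,\qquad
\|e^{i\theta}U\xi-e^{i\theta'}U\xi'\|_{(1)}\les d_0+\rho_0^2d .
\]
Taking $d_0=0$, we see that $\mathcal T$ is a contraction for small
$\rho_0$. It has a unique fixed point $(v,\eta)\in\mathcal B$. The same
inequalities show that two fixed points satisfy $d\les d_0$. Hence $v$ and
$\mathcal R(0)\in H^k_a$ are Lipschitz functions of $(v_0,\xi_0)$.

\emph{The initial datum.} The fixed point satisfies \eqref{e:fix}, so
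\eqref{e:ansatz} solves \eqref{nld}. We have $\psi(0)=S(v)+\eta(0)$, with
$\eta(0)=\xi+\mathcal R(0)$ and $P_c\eta(0)=\xi$. The definitions of
$\mathcal T$ and $\xi$ give
\[
\jb{\phi_0,\psi(0)}=v+\jb{\phi_0,\mathcal R(0)}=v_0,\qquad
P_c\psi(0)=P_cS(v_0)+\xi_0 .
\]
So $\psi(0)=S(v_0)+\xi_0+\Psi\phi_1$, where
\[
\Psi(v_0,\xi_0)=\jb{\phi_1,\ h(v)-h(v_0)+\mathcal R(0)} .
\]
This function is Lipschitz, and $|\Psi|+|v-v_0|\les\rho^2\delta$ by
\eqref{e:R}. Uniqueness in $C([0,\infty),H^k)$ follows from Gronwall's
lemma, since $f$ is Lipschitz on bounded subsets of $H^k$. This proves (i).

\subsection{Step 3: scattering}

We put $v_\infty=v$. Since $\omega=\omega_v(\eta_d)$, estimate \eqref{e:R}
improves the bound on $\omega$ to
$|\omega(t)|\les\rho^2\delta^2\jb{t}^{-2}$. Define
\[
E_\infty=\int_0^\infty\omega,\qquad\gamma(t)=-\int_t^\infty\omega,\qquad
\xi_\infty=\xi-i\int_0^\infty U(-s)e^{-i\theta(s)}g(s)\,ds .
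\]
These satisfy the bounds in (ii), by \eqref{e:size}, \eqref{e:R} and
\eqref{e:duh2}. We have $\theta=tE+E_\infty+\gamma$, so \eqref{e:c} and
\eqref{e:fix} give
\[
\e(t)=e^{-i\theta(t)}\big(\eta_d(t)-(\Pi_v-P_d)\eta(t)\big)
+i\int_t^\infty U(t-s)e^{-i\theta(s)}g(s)\,ds .
\]
The first term is $O(\rho^2\delta\jb{t}^{-3/2})$ in $H^k_a$, and the second
is bounded by \eqref{e:duh2}. With $\xi_0$ in place of $\xi_\infty$, the
remainder is $U(t)(\xi-\xi_0)+e^{-i\theta}\mathcal R$, and \eqref{e:R}
applies. This proves (ii).

\subsection{Step 4: the remainder of order $t^{-2}$}

The function $\tilde\eta=e^{-i\gamma}\eta$ solves
$i\partial_t\tilde\eta=(H-E+W)\tilde\eta+\tilde g$, where
\[
\tilde g=\big(e^{-i\gamma}W\eta-We^{-i\gamma}\eta-e^{-i\gamma}\omega S\big)
+e^{-i\gamma}N_v(\eta).
\]
By the bounds on $\gamma$ and $\omega$, the bracket is
$O(\rho\delta^2\jb{t}^{-2})$ in $H^k_a$. So is
$\Pi_v\tilde\eta=\eta_d+\Pi_v(e^{-i\gamma}-1)\eta$. The last term of
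$\tilde g$ is $O(\rho\delta^2\jb{t}^{-3})$ in $H^k$. Consider the linear
equation
\[
r(t)=\Pi_v\tilde\eta(t)-(\Pi_v-P_d)r(t)
+i\int_t^\infty e^{i(t-s)E}U(t-s)\big(Wr+\tilde g\big)(s)\,ds .
\]
By Theorem \ref{t:lin}, the terms containing $r$ on the right define an
operator of norm $O(\rho^2)$ for the norm $\sup_t\jb{t}^2\|r(t)\|_Y$. So
there is a solution with $\|r(t)\|_Y\les\rho\delta^2\jb{t}^{-2}$. The
equation then gives $\|r(t)\|_{H^k}\les\rho\delta^2\jb{t}^{-1}$.

By \eqref{e:coord}, the function $y=\tilde\eta-r$ satisfies $\Pi_vy=0$ and
$P_c(\dot y-Ly)=0$. As $\Pi_v$ commutes with $L$, also
$\Pi_v(\dot y-Ly)=0$. Hence $\dot y=Ly$, and
$\psi_{\rm lin}=e^{-i(tE+E_\infty)}y$ solves the linearized equation by
gauge invariance. We have $\tilde\e=e^{-i(tE+E_\infty)}r$ and
$\psi_{\rm lin}-e^{-itH}\xi_\infty=\e-\tilde\e$. This proves (iii) and
completes the proof of Theorem \ref{t:main}. \qed

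\appendix
\section{Two bounds that cannot hold}

The hypotheses of the next proposition are met by Theorem \ref{t:main},
with $\kappa(t)=\jb{t}^{-1}$. The printed statement of
\cite[Theorem 1.3]{B}, whose estimates are read as in its proof for all
$t\ge0$, would meet them while violating both (a) and (b).

\begin{proposition}\label{p:false}
Let $V$ satisfy Assumptions \ref{a1}--\ref{a3}, let $F(z)=|z|^4/4$ and let
$v>0$ be small enough. Let $K>0$, $\sigma\ge a$ and a function
$\kappa(t)\to0$ be given. Suppose that to each Schwartz function
$\xi_0\in\Hc$ with small norm $\delta=\|\xi_0\|_{H^k_\sigma}$ are attached
$\Psi,v_\infty\in\C$, $E_\infty\in\R$ and $\xi_\infty\in\Hc$, such that the
solution with datum $S(v)+\xi_0+\Psi\phi_1$ exists for $t\ge0$, and such
that $\e=\psi-S_\infty-e^{-itH}\xi_\infty$ satisfies
\[
|\Psi|+|v_\infty-v|+|E_\infty|+\|\xi_\infty\|_2+\|\e(t)\|_2\le K\delta,
\qquad\|\e(t)\|_{L^2_{-\sigma}}\le K\delta\,\kappa(t).
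\]
Then \emph{(a)} $|v_\infty-v|$ is not $O(\delta^2)$, and \emph{(b)}
$\kappa(t)$ is not $O(t^{-2})$.
\end{proposition}

\begin{proof}
Fix a Schwartz function $\xi\in\Hc$, take $\xi_0=\tau\xi$ and let
$\tau\to0^+$. Along a sequence, $\tau^{-1}(\Psi,v_\infty-v,E_\infty)$
converges to some $(c,b,e)$, and $\tau^{-1}\xi_\infty$ converges weakly to
some $\xi'$. The flow is differentiable on bounded time intervals. Hence,
with $u_0=dS(v)b-ieS\in\Ran\Pi^0_v$,
\[
y(t):=e^{tL}(\xi+c\phi_1-u_0)=e^{itE}U(t)\xi'+\e'(t),
\]
where $\e'$ is bounded in $L^2$ and is $O(\kappa(t))$ in $L^2_{-\sigma}$.
So $y(t)$ tends weakly to zero.

On $\Ran\Pi^1_v$ the flow $e^{tL}$ is a rotation, and on $\Ran\Pi_v^0$ it is
a shear. No nonzero orbit of either tends to zero, so $\Pi_vy=0$. Since
$\Pi_v\xi=(\Pi_v-P_d)\xi$, it follows that
\begin{equation}\label{e:small}
|c|+\|u_0\|_{H^k_a}=O(v^2).
\end{equation}
Here and below, the constants in front of powers of $v$ do not depend on
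$K$ or $\kappa$.

\emph{(a)} Suppose that $|v_\infty-v|=O(\delta^2)$, so that $b=0$. The
quantity $\Re\jb{S,y(t)}$ is constant because $L(iS)=0$. It tends to zero,
and so $\Re\jb{S,\xi+c\phi_1}=0$. Expand $S=v\phi_0+v^3h_3+O(v^5)$, where
$(H-\lambda_0)P_ch_3=-P_c(|\phi_0|^2\phi_0)$. For $\xi=P_ch_3$, estimate
\eqref{e:small} gives $v^3\|\xi\|_2^2=O(v^5)$. This is absurd for small $v$
unless $P_c(|\phi_0|^2\phi_0)=0$.

In that case $w\phi_0\in\C\phi_1$, where $w=|\phi_0|^2-\|\phi_0\|_4^4$.
Therefore
\[
0=(H-\lambda_1)(w\phi_0)=(\lambda_0-\lambda_1)w\phi_0
-i(\alpha\cdot\nabla w)\phi_0 .
\]
The real part of the pointwise scalar product with $\phi_0$ gives
$w|\phi_0|^2=0$. So the continuous function $|\phi_0|$ takes at most two
values and is constant, which is impossible.

\emph{(b)} Suppose that $\kappa=O(t^{-2})$. Fix a smooth $\varphi$ with
compact support in $\{\phi_0\ne0\}$, to be chosen below, and take
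$\xi=P_c\varphi$. We have $Wy=(i\partial_t-H+E)\e'$. Moreover $W\ge|S|^2$
pointwise, so $W$ has a $C^1$ inverse near the support of $\varphi$ when
$v$ is small. Testing the equation, we find for every
$\chi\in C_c^\infty(\R,\C)$ that
\begin{equation}\label{e:weak}
\int\chi(s)\jb{\varphi,y(t+s)}\,ds=O(t^{-2}).
\end{equation}
On the other hand, since $\Pi_vy=0$,
\[
y(t)=e^{itE}U(t)y(0)-i\int_0^te^{i(t-s)E}U(t-s)Wy(s)\,ds-(\Pi_v-P_d)y(t).
\]
Theorem \ref{t:lin} and \eqref{e:small} give
$y(t)=e^{itE}U(t)\varphi+O(v^2\jb{t}^{-3/2})$ in $Y$. Fix a real even
$\chi_0\in C_c^\infty(\R)$ with $\hat\chi_0(m)\ne0$, and put
\[
I(t)=\int\chi_0(s)\jb{\varphi,U(t+s)\varphi}\,ds .
\]
Then \eqref{e:weak} with $\chi=e^{-isE}\chi_0$ gives
$\limsup_{t\to\infty}t^{3/2}|I(t)|\le Cv^2$. The function $I$ does not
depend on $v$. It is therefore enough to choose $\varphi$ so that $I(t)$ is
not $o(t^{-3/2})$.

By Theorem \ref{t:lin}, the spectral measure of $P_c\varphi$ has a
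continuous density $n(\lambda)$, and $n(m)=0$. The function $I$ is the
Fourier transform of $\hat\chi_0n$, and $I(-t)=\overline{I(t)}$. If $I(t)$
were $o(t^{-3/2})$, Fourier inversion would give
$n(\lambda)=o(\sqrt{\lambda-m})$ as $\lambda\to m^+$.

The threshold argument in Proposition \ref{p:lap} shows that $1+R_0(m)V$ is
invertible on $L^2_{-a}$. So $g_\lambda=(1+VR_0(\lambda))^{-1}\varphi$ is
continuous in $L^2_a$ for $\lambda$ near $m$. By the resolvent identity and
\eqref{e:im}, there is $c_0>0$ such that
\[
\pi n(\lambda)=\Im\jb{g_\lambda,R_0(\lambda)g_\lambda}
=c_0\sqrt{\lambda-m}\,\big(|\pi_+(0)\hat g_m(0)|^2+o(1)\big).
\]
Let $e_0\ne0$ be a constant spinor with $\alpha_0e_0=e_0$, and let
$\Phi=(1+R_0(m)V)^{-1}e_0$. Then $\Phi\ne0$, $H\Phi=m\Phi$ and
$\jb{e_0,g_m}=\jb{\Phi,\varphi}$. The smooth function $\Phi$ satisfies
$|\Delta\Phi|\le C(|\Phi|+|\nabla\Phi|)$. By unique continuation \cite{Ar},
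such a function cannot vanish on a nonempty open set unless it is zero. So
we may choose $\varphi$ with $\jb{\Phi,\varphi}\ne0$. Then
$\pi_+(0)\hat g_m(0)\ne0$, and $n(\lambda)$ is not $o(\sqrt{\lambda-m})$.
\end{proof}

\end{document}
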